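\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
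\newcommand{\bN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximising the Potts internal energy in regular graphs\\ via edge reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{internal energy per particle} $U^q_G(\beta)$ of the $q$-state Potts model on a graph $G$ is the expected number of monochromatic edges divided by the number of vertices. Davies, Jenssen, Perkins and Roberts conjectured that every $d$-regular graph $G$ satisfies
\[
    U^q_G(\beta)\le U^q_{K_{d+1}}(\beta)
\]
throughout the antiferromagnetic regime $\beta>0$. We prove this at all temperatures for every $q\ge2$ and every degree $d\ge d_0(q)$, and we show that disjoint unions of cliques are the only maximisers. For the Ising model, no condition on $d$ is needed. We also disprove their companion conjecture that the same inequality holds in the ferromagnetic regime.

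The proof reverses a random edge to obtain a family of inequalities, all of which are tight for the clique. One explicit member of the family gives the conjectured bound up to an error term, and we show that the slack in that inequality absorbs the error.
\end{abstract}

\section{Introduction}
Many counting problems on $d$-regular graphs have the same two extremal examples: the biclique $K_{d,d}$ and the clique $K_{d+1}$. After normalising by the number of vertices, $K_{d,d}$ has the most independent sets~\cite{Kahn,Zhao10} and the most proper $q$-colourings~\cite{SSSZ}, whereas $K_{d+1}$ has the fewest of each~\cite{BSVV,CR}. The survey~\cite{Zhao17} describes the history of these questions.

Proper colourings are the zero-temperature limit of the antiferromagnetic Potts model. For a graph $G$ and a map $\sigma\colon V(G)\to[q]$, let $m(\sigma)$ be the number of monochromatic edges. The \emph{$q$-state Potts model} at inverse temperature $\beta$ chooses $\sigma$ with probability $e^{-\beta m(\sigma)}/Z^q_G(\beta)$, where $Z^q_G(\beta)\defeq\sum_\sigma e^{-\beta m(\sigma)}$. It is \emph{antiferromagnetic} if $\beta>0$ and \emph{ferromagnetic} if $\beta<0$, and the case $q=2$ is the \emph{Ising model}. The \emph{free energy} and the \emph{internal energy} per particle are
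\[
    F^q_G(\beta)\defeq\frac{\log Z^q_G(\beta)}{|V(G)|}
    \qquad\text{and}\qquad
    U^q_G(\beta)\defeq\frac{\EE\, m(\sigma)}{|V(G)|}=-\frac{\partial}{\partial\beta}F^q_G(\beta).
\]
Lee and Seo recently proved that cliques minimise the partition function of every antiferromagnetic spin model. For the Potts model on regular graphs, their result reads as follows.

\begin{theorem}[Special case of Theorem~1.1 in~\cite{LS}]\label{thm:LS}
If $G$ is $d$-regular, $q\ge2$ and $\beta>0$, then $F^q_G(\beta)\ge F^q_{K_{d+1}}(\beta)$.
\end{theorem}

Both sides equal $\log q$ at $\beta=0$, so it is natural to ask whether the inequality already holds between the derivatives. This is the upper bound in a conjecture of Davies, Jenssen, Perkins and Roberts from 2016.

\begin{conjecture}[Upper bound in Conjecture~1 of~\cite{DJPRPotts}]\label{conj:anti}
If $G$ is $d$-regular, $q\ge2$ and $\beta>0$, then
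\begin{equation}\label{eq:main}
    U^q_G(\beta)\le U^q_{K_{d+1}}(\beta).
\end{equation}
\end{conjecture}

The case $d=2$ is a direct calculation. The case $d=3$ was proved in~\cite{DJPRPotts}, and Davies~\cite{Davies} proved the case $d=4$ for $q\ge5$. Both proofs check all the possible surroundings of a vertex by computer, and there are already $3529$ of them when $d=4$. Davies and LeBlanc~\cite{DL} used a similar enumeration for the occupancy fraction of the Ising model on cubic graphs. We know of no earlier result that gives~\eqref{eq:main} at all temperatures for any pair $(d,q)$ with $d\ge4$ and $q\le d$, the range in which $K_{d+1}$ has no proper $q$-colouring.

Our main result proves Conjecture~\ref{conj:anti} for each $q$ in all but finitely many degrees.

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is $d_0=d_0(q)$ such that the following holds. If $G$ is a $d$-regular graph with $d\ge d_0$, then for every $\beta>0$,
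\[
    U^q_G(\beta)\le U^q_{K_{d+1}}(\beta),
\]
with equality if and only if every component of $G$ is $K_{d+1}$.
\end{theorem}

The threshold $d_0$ depends neither on the temperature nor on the number of vertices. For $d\ge d_0$, Theorem~\ref{thm:main} therefore strengthens Theorem~\ref{thm:LS}: unless $G$ is a union of cliques, the difference $F^q_G(\beta)-F^q_{K_{d+1}}(\beta)$ is strictly increasing on the whole of $(0,\infty)$. With two colours, our argument needs no threshold.

\begin{theorem}\label{thm:ising}
For $q=2$, the conclusion of Theorem~\ref{thm:main} holds for every $d\ge2$.
\end{theorem}

We do not settle Conjecture~\ref{conj:anti} for $q\ge3$ and $d<d_0(q)$. Nor do we address the lower bound $U^q_G(\beta)\ge U^q_{K_{d,d}}(\beta)$, which was conjectured alongside it.

\medskip

Davies, Jenssen, Perkins and Roberts also conjectured that~\eqref{eq:main} holds for all $\beta<0$~\cite[Conjecture~2]{DJPRPotts}. This would imply $F^q_G(\beta)\le F^q_{K_{d+1}}(\beta)$ for $\beta<0$, an inequality later proved by Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}. Our last result shows that the ferromagnetic conjecture itself is false, so the sign of $\beta$ in Theorem~\ref{thm:main} is essential.

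\begin{theorem}\label{thm:ferro}
For every $q\ge2$ and $d\ge5$, we have $U^q_{K_{d,d}}(\beta)>U^q_{K_{d+1}}(\beta)$ for all sufficiently negative~$\beta$.
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is that a connected regular graph can be very close to a union of cliques, so asymptotic estimates for the two sides of~\eqref{eq:main} are of little help. Our starting point is that the two ends of an edge in $K_{d+1}$ always see the same colours on their other neighbours. For a general graph, reversing a random edge yields inequalities whose slack is bounded below in terms of a single parameter $\eta$, which measures the failure of this property. We find one such inequality that gives~\eqref{eq:main} up to an error term. We then bound the error by a small multiple of the same $\eta$.

This approach belongs to the occupancy method of Davies, Jenssen, Perkins and Roberts, who used the symmetry between the ends of a random edge in their work on matchings~\cite{DJPRMatch}. The antisymmetric test functions come from Stein's method of exchangeable pairs~\cite{Stein}.

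Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:reverse} derives the edge-reversal inequalities and uses them to prove Theorem~\ref{thm:ising}. Section~\ref{sec:compare} compares a regular graph with the clique in terms of $\eta$. We construct the test function in Section~\ref{sec:test} and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:large}. Theorem~\ref{thm:ferro} is proved in Section~\ref{sec:ferro}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and $G$ is always $d$-regular with $d\ge2$. Until Section~\ref{sec:ferro}, we assume $\beta>0$ and write $\theta\defeq e^{-\beta}\in(0,1)$. We abbreviate $U^q_G(\beta)$ and $U^q_{K_{d+1}}(\beta)$ to $U_G$ and $U_K$.

\paragraph{Profiles.}
The \emph{profile} of a set of coloured vertices is the vector that records how often each colour appears in it. Let $\Omega_k$ be the set of vectors in $\mathbb{Z}_{\ge0}^q$ with sum $k$, and note that $|\Omega_d|\le(d+1)^q$. Two profiles are \emph{adjacent} if their difference is $\be_x-\be_y$ for distinct colours $x$ and $y$, where $\be_x$ is a standard unit vector. For $\ba\in\RR^q$, define the \emph{spread} $r(\ba)$ and the probability vector $p_\ba$ by
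\[
    r(\ba)\defeq\max_x a_x-\min_x a_x
    \qquad\text{and}\qquad
    p_\ba(x)\defeq\frac{\theta^{a_x}}{\sum_{y}\theta^{a_y}}.
\]
A profile is \emph{balanced} if its spread is at most $1$. Given the colours of all the other vertices, a vertex whose neighbourhood has profile $\bn$ receives colour $x$ with probability $p_\bn(x)$.

\paragraph{A random edge.}
Draw $\sigma$ from the Potts model on $G$. Independently, choose an ordered pair $(v,u)$ of adjacent vertices uniformly at random. Let $X\defeq\sigma(v)$ and $Y\defeq\sigma(u)$, and let $\bA$ and $\bB$ be the profiles of $N_G(v)\setminus\{u\}$ and $N_G(u)\setminus\{v\}$, respectively. Then $\bN\defeq\bA+\be_Y$ is the profile of $N_G(v)$, and we denote its distribution by $\mu$. We shall use three properties.
\begin{enumerate}[label=(P\arabic*)]
    \item\label{P1} The tuples $(\bA,X,\bB,Y)$ and $(\bB,Y,\bA,X)$ have the same distribution.
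    \item\label{P2} Given $\bA=\ba$ and $\bB=\bb$, the pair $(X,Y)$ equals $(x,y)$ with probability
    \[
        \frac{p_\ba(x)p_\bb(y)\,\theta^{\one(x=y)}}{Z_{\ba,\bb}},
        \qquad\text{where } Z_{\ba,\bb}\defeq1-(1-\theta)\ip{p_\ba}{p_\bb}\in(0,1].
    \]
    \item\label{P3} Given $\bN=\bn$, the pair $(X,Y)$ equals $(x,y)$ with probability $p_\bn(x)\,n_y/d$.
\end{enumerate}
Indeed, \ref{P1} follows by reversing $(v,u)$, and \ref{P2} by conditioning on $(v,u)$ and on all the other colours. Property~\ref{P3} holds because $u$ is a uniform neighbour of $v$ given $v$ and $\sigma$. As $v$ is a uniform vertex, we also have
\begin{equation}\label{eq:energy}
    2U_G=\EE\ip{p_\bN}{\bN}.
\end{equation}

\paragraph{The clique.}
We write $\pi$ for the distribution $\mu$ when $G=K_{d+1}$. Explicitly,
\begin{equation}\label{eq:pi}
    \pi(\bn)\propto\binom{d}{n_1,\dots,n_q}\,\theta^{\|\bn\|_2^2/2}\sum_{x}\theta^{n_x}.
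\end{equation}
Both $\mu$ and $\pi$ are invariant under permutations of the colours. Large spreads are rare under $\pi$.

\begin{lemma}\label{lem:tail}
If $L\ge q+8$, then $\pi(r>L)\le q(d+1)^q e^{-\beta L^2/8}$.
\end{lemma}
\begin{proof}
Let $\bn\in\Omega_d$ have spread $r>L$ and let $\bn^*\in\Omega_d$ be balanced. We compare the three factors in~\eqref{eq:pi}. The multinomial coefficient is largest at $\bn^*$. Since $\sum_x(n_x-d/q)^2\ge r^2/2$ and $\sum_x(n^*_x-d/q)^2\le q/4$, we have $\|\bn\|_2^2-\|\bn^*\|_2^2\ge r^2/2-q/4$. Finally, $\min_xn_x\ge\min_xn_x^*-r$. Hence
\[
    \pi(\bn)\le\frac{\pi(\bn)}{\pi(\bn^*)}\le q\,\theta^{r^2/4-q/8-r}\le q\,\theta^{r^2/8},
\]
and it remains to sum over $\bn$.
\end{proof}

\section{Reversing an edge}\label{sec:reverse}
A \emph{test function} $f$ assigns a real number $f_\ba(x,y)$ to each $\ba\in\Omega_{d-1}$ and $x,y\in[q]$, subject to $f_\ba(x,y)=-f_\ba(y,x)$. For $\bn\in\Omega_d$, let
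\[
    \cA f(\bn)\defeq\sum_{x,y}p_\bn(x)\,n_y\,f_{\bn-\be_y}(x,y),
\]
where the terms with $n_y=0$ are omitted. We also define
\[
    J_{\ba,\bb}(x,y)\defeq\frac{p_\ba(x)p_\bb(y)-p_\ba(y)p_\bb(x)}{2Z_{\ba,\bb}}
    \qquad\text{and}\qquad
    \eta\defeq\EE\sum_{x<y}|J_{\bA,\bB}(x,y)|.
\]
In $K_{d+1}$ we always have $\bA=\bB$, and so $\eta=0$.

\begin{lemma}\label{lem:reverse}
Every test function $f$ satisfies
\[
    \EE_\mu\cA f=d\cdot\EE\sum_{x<y}J_{\bA,\bB}(x,y)\bigl(f_\bA(x,y)-f_\bB(x,y)\bigr).
\]
In particular, $\EE_\pi\cA f=0$.
\end{lemma}
\begin{proof}
By~\ref{P3}, $\EE_\mu\cA f=d\,\EE f_\bA(X,Y)$. By~\ref{P1} and antisymmetry, $\EE f_\bA(X,Y)=-\EE f_\bB(X,Y)$. Thus $\EE_\mu\cA f=\frac d2\,\EE[f_\bA(X,Y)-f_\bB(X,Y)]$. Now apply~\ref{P2} and pair $(x,y)$ with $(y,x)$.
\end{proof}

For two kinds of test functions, the right-hand side has a sign.

\begin{corollary}\label{cor:sign}
\leavevmode
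\begin{enumerate}[label=(\arabic*)]
    \item If $f_\ba(x,y)=a_y-a_x$, then $\EE_\mu\cA f\ge d\eta$.
    \item If $f_\ba(x,y)=\chi(p_\ba(y))-\chi(p_\ba(x))$, where $\chi$ is non-increasing on $\{p_\ba(x):\ba\in\Omega_{d-1},\,x\in[q]\}$, then $\EE_\mu\cA f\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The integer $(a_y-a_x)-(b_y-b_x)$ has the same sign as $J_{\ba,\bb}(x,y)$, which proves (1). For (2),
\[
    \sum_{x<y}J_{\ba,\bb}(x,y)\bigl(f_\ba(x,y)-f_\bb(x,y)\bigr)
    =\frac1{2Z_{\ba,\bb}}\sum_x\bigl(p_\bb(x)-p_\ba(x)\bigr)\bigl(\chi(p_\ba(x))-\chi(p_\bb(x))\bigr)\ge0.\qedhere
\]
\end{proof}

We also record an approximate balance equation. Let $\bn=\ba+\be_y$ and $\bn'=\ba+\be_x$ with $x\ne y$. By~\ref{P2}, the probabilities that $(\bA,X,Y)$ equals $(\ba,x,y)$ and $(\ba,y,x)$ differ by $2\,\EE[J_{\bA,\bB}(x,y)\one(\bA=\ba)]$. Computing both probabilities by~\ref{P3} gives
\begin{equation}\label{eq:flux}
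    \bigl|\mu(\bn)p_\bn(x)n_y-\mu(\bn')p_{\bn'}(y)n'_x\bigr|\le2d\eta.
\end{equation}
For the clique, this becomes
\begin{equation}\label{eq:balance}
    \pi(\bn)p_\bn(x)n_y=\pi(\bn')p_{\bn'}(y)n'_x.
\end{equation}

In view of~\eqref{eq:energy}, the ideal test function would solve $\cA f(\bn)=2U_K-\ip{p_\bn}{\bn}$. For $q=2$, this equation is a one-dimensional recurrence, and its solution turns out to be monotone.

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Identify $\bn=(j,d-j)$ with $j$. Put
\[
    g_j\defeq2U_K-\ip{p_\bn}{\bn},\qquad
    D_j\defeq p_\bn(1)(d-j)-p_\bn(2)j,\qquad
    c_j\defeq\pi(j)p_\bn(1)(d-j),
\]
and $c_{-1}\defeq0$. By~\eqref{eq:balance}, $c_{j-1}=\pi(j)p_\bn(2)j$, so $c_j-c_{j-1}=\pi(j)D_j$. For $0\le k\le d-1$, define
\[
    \varphi(k)\defeq\frac{1}{c_k}\sum_{j\le k}\pi(j)g_j=\frac{\sum_{j\le k}\pi(j)g_j}{\sum_{j\le k}\pi(j)D_j},
\]
and let $f_\ba(1,2)\defeq\varphi(a_1)$. Then $\pi(j)\cA f(j)=c_j\varphi(j)-c_{j-1}\varphi(j-1)=\pi(j)g_j$ for all $j$, where the case $j=d$ uses $c_d=0$ and $\EE_\pi g=0$. Hence $\EE_\mu\cA f=2(U_K-U_G)$.

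We show that $\varphi$ is strictly decreasing. With $t=d/2-j$, we have
\[
    D_j=t+\tfrac d2\tanh\beta t
    \qquad\text{and}\qquad
    g_j=t\tanh\beta t-\varepsilon,
\]
where $\varepsilon>0$ is the mean of $t\tanh\beta t$ under $\pi$. For $t>0$, $D_j$ is positive and
\[
    \frac{g_j}{D_j}=\Bigl(\frac1{\tanh\beta t}+\frac d{2t}\Bigr)^{-1}-\frac{\varepsilon}{D_j}
\]
is strictly increasing in $t$. For $k<d/2$, $\varphi(k)$ is a weighted average of $g_0/D_0>\dots>g_k/D_k$, so $\varphi$ is strictly decreasing in this range. Symmetry between the colours and $\EE_\pi g=0$ give $\varphi(d-1-k)=-\varphi(k)$, which suffices for odd $d$. For even $d$, we also need $\varphi(d/2-1)>0$. This follows from $2\sum_{j<d/2}\pi(j)g_j=\pi(d/2)\varepsilon$.

Since $J_{\ba,\bb}(1,2)$ has the sign of $b_1-a_1$, Lemma~\ref{lem:reverse} gives $U_G\le U_K$, with equality if and only if $\bA=\bB$ almost surely. Every colouring has positive probability, so equality means that adjacent vertices have the same closed neighbourhood. That is, every component is $K_{d+1}$.
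\end{proof}

\section{Comparison with the clique}\label{sec:compare}
We give two bounds on the distance between $\mu$ and $\pi$, both linear in $\eta$. The first will be used at high temperature. It combines path coupling~\cite{BD} with the Poisson equation, as in~\cite{BN,RR}. A function on $\Omega_d$ is \emph{$\Lambda$-Lipschitz} if its values at adjacent profiles differ by at most $\Lambda$.

\begin{lemma}\label{lem:lip}
If $g$ is $\Lambda$-Lipschitz, then $|\EE_\mu g-\EE_\pi g|\le2d\Lambda\eta$.
\end{lemma}
\begin{proof}
Regard $\bn\in\Omega_d$ as an urn with $d$ coloured balls. Let $Q$ be the Markov operator that adds a ball with colour drawn from $p_\bn$ and then removes one of the $d+1$ balls uniformly at random. For $h\colon\Omega_d\to\RR$, the test function $f_\ba(x,y)\defeq h(\ba+\be_y)-h(\ba+\be_x)$ satisfies
\begin{equation}\label{eq:generator}
    \cA f=(d+1)(h-Qh).
\end{equation}
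In particular, $\pi$ is stationary for $Q$ by Lemma~\ref{lem:reverse}.

We claim that $Q$ multiplies Lipschitz constants by at most $d/(d+1)$. Let $\bn=\ba+\be_y$ and $\bn'=\ba+\be_x$ be adjacent, labelled so that $\sum_z\theta^{n_z}\le\sum_z\theta^{n'_z}$. Then $p_\bn(z)\ge p_{\bn'}(z)$ for all $z\ne y$. We can therefore couple the added balls so that either their colours agree or the ball added to $\bn'$ has colour $y$. In both cases, the enlarged urns have $d$ balls in common. Removing corresponding balls leaves them equal or adjacent, and equal with probability at least $1/(d+1)$. This proves the claim.

It follows that $h\defeq\sum_{k\ge0}Q^k(g-\EE_\pi g)$ converges, is $(d+1)\Lambda$-Lipschitz, and solves $h-Qh=g-\EE_\pi g$. The corresponding test function has $|f|\le(d+1)\Lambda$, so~\eqref{eq:generator} and Lemma~\ref{lem:reverse} give the result.
\end{proof}

The second bound will be used at low temperature. It saves the factor $d$ by considering only profiles of small spread.

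\begin{lemma}\label{lem:window}
There is $\ell_0\in[0,(d+1)^q]$ such that, for every $R\ge1$,
\[
    \sum_{\bn:\,r(\bn)\le R}|\mu(\bn)-\ell_0\pi(\bn)|\le2q^2(2R+1)^{2q}\eta.
\]
\end{lemma}
\begin{proof}
Let $\ell\defeq\mu/\pi$. The balanced profiles are permutations of one another, so $\ell$ takes a single value $\ell_0$ on them.

Suppose $\bn$ is not balanced. Choose $x$ with $n_x$ minimal and $y$ with $n_y$ maximal, and let $\bn'\defeq\bn+\be_x-\be_y$. Then $n'_x\le n_y$. Since $n'_y\ge n_x+1$ and $\sum_z\theta^{n'_z}\ge\theta\sum_z\theta^{n_z}$, we also have $p_{\bn'}(y)\le p_\bn(x)$. Thus~\eqref{eq:balance} gives $\pi(\bn')\ge\pi(\bn)$. Moreover, $p_\bn(x)n_y\ge d/q^2$, so~\eqref{eq:flux} and~\eqref{eq:balance} give
\begin{equation}\label{eq:step}
    \pi(\bn)\,|\ell(\bn)-\ell(\bn')|\le2q^2\eta.
\end{equation}

The move $\bn\mapsto\bn'$ strictly decreases $\|\bn\|_2$ and does not increase the spread. Repeating it produces a path of distinct profiles that ends at a balanced one, and $\pi$ is non-decreasing along this path. In particular, $\pi$ is largest at the balanced profiles, whence $\ell_0\le|\Omega_d|\le(d+1)^q$.

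There are at most $(2R+1)^q$ profiles of spread at most $R$. For each such $\bn$, summing~\eqref{eq:step} along its path gives $\pi(\bn)|\ell(\bn)-\ell_0|\le2q^2(2R+1)^q\eta$. Summing over $\bn$ completes the proof.
\end{proof}

Finally, to discard the tail in Lemma~\ref{lem:tail}, we need to know that $\eta$ is not too small.

\begin{lemma}\label{lem:eta}
If $G$ is connected and $G\ne K_{d+1}$, then for every $R\ge1$,
\[
    \eta\ge\frac{(1-\theta)\,\theta^{2R+5}}{4q^2d}\,\mu(r\le R).
\]
\end{lemma}
\begin{proof}
Write $\bn^v$ for the profile of $N_G(v)$. Call an edge $vu$ \emph{uneven} under $\sigma$ if $N_G(v)\setminus\{u\}$ and $N_G(u)\setminus\{v\}$ have different profiles. Let $\cE_{v,u}$ be the event that $vu$ is uneven and $r(\bn^v)\le R+2$.

Fix a vertex $v$. It has two distinct non-adjacent neighbours $u$ and $w$, as otherwise its component would be $K_{d+1}$. Suppose that $r(\bn^v)\le R$ and that neither $vu$ nor $vw$ is uneven. Then $\bn^w=\bn^v-\be_{\sigma(w)}+\be_{\sigma(v)}$ has spread at most $R+2$. Hence replacing $\sigma(w)$ by $\sigma(w)+1$ modulo $q$ multiplies the probability of $\sigma$ by at least $\theta^{R+2}$. This operation is injective, and its result lies in $\cE_{v,u}$ because $w$ is adjacent to $v$ but not to $u$. Therefore,
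\[
    \PP(r(\bn^v)\le R)\le\PP(\cE_{v,w})+(1+\theta^{-R-2})\PP(\cE_{v,u})\le2\theta^{-R-2}\sum_{u'\in N_G(v)}\PP(\cE_{v,u'}).
\]
Averaging over $v$ yields
\begin{equation}\label{eq:uneven}
    \PP\bigl(\bA\ne\bB,\ r(\bA)\le R+3\bigr)\ge\frac{\theta^{R+2}}{2d}\,\mu(r\le R).
\end{equation}

Now let $\ba,\bb\in\Omega_{d-1}$ be distinct with $r(\ba)\le R+3$. Choose $y$ with $p_\bb(y)\ge1/q$. The vector $\ba-\bb$ is non-zero with sum zero, so there is $x$ such that $k\defeq(a_y-b_y)-(a_x-b_x)\ne0$. Then
\[
    |J_{\ba,\bb}(x,y)|=\frac{p_\ba(x)p_\bb(y)\,|1-\theta^k|}{2Z_{\ba,\bb}}\ge\frac{\theta^{R+3}(1-\theta)}{2q^2}.
\]
Combining this with~\eqref{eq:uneven} proves the lemma.
\end{proof}

\section{A test function for \texorpdfstring{$q$}{q} colours}\label{sec:test}
In this section and the next, all constants, including those implicit in $O(\cdot)$, depend only on $q$. We write $g\asymp h$ if $g=O(h)$ and $h=O(g)$. Set
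\[
    \lambda\defeq\frac{\beta d}q,\qquad
    \kappa\defeq\frac{\lambda}{1+\lambda},\qquad
    \omega\defeq\frac{d}{q(1+\lambda)^2},\qquad
    \gamma\defeq\beta+\frac qd,
\]
so that $\kappa/\omega=\beta\gamma d/q$.

\subsection{The construction}
For $\ba\in\RR^q$, let $s_x(\ba)\defeq-\log(q\,p_\ba(x))$. Then
\begin{equation}\label{eq:s}
    s_y(\ba)-s_x(\ba)=\beta(a_y-a_x),\qquad
    \sum_x\bigl(1-e^{-s_x(\ba)}\bigr)=0,\qquad
    |s_x(\ba)|\le\beta r(\ba).
\end{equation}
If $\ba\in\Omega_{d-1}\cup\Omega_d$, then each $s_x(\ba)$ lies in the interval $I\defeq[-\log q,\,q\lambda]$.

Let $\rho(s)\defeq s/(1-e^{-s})$, with $\rho(0)=1$. This function is smooth and positive, and differentiation gives $\rho'>0$ and $\rho-s\rho'=e^{-s}\rho^2$. Since $\rho(s)-\rho(-s)=s$, we also have $\rho'<1$. In particular,
\begin{equation}\label{eq:rho}
    \lambda+\rho(s)\asymp1+\lambda\qquad\text{for } s\in I.
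\end{equation}
Our test function is
\[
    f_\ba(x,y)\defeq\frac{\Gamma(s_y(\ba))-\Gamma(s_x(\ba))}{q},
    \qquad\text{where}\quad
    \Gamma(s)\defeq\frac{s}{\lambda+\rho(s)}.
\]

\begin{lemma}\label{lem:slack}
There is a constant $c_0>0$ such that $\EE_\mu\cA f\ge c_0\kappa\eta$.
\end{lemma}
\begin{proof}
We have $\Gamma'=(\lambda+e^{-s}\rho^2)/(\lambda+\rho)^2$. If $\lambda\ge1$, the numerator is at least $(1+\lambda)/2$. If $\lambda<1$, then $I\subseteq[-\log q,q]$, so the numerator is bounded below by a positive constant on $I$. By~\eqref{eq:rho}, there is thus $c_0>0$ such that $\Gamma(s)-c_0s/(1+\lambda)$ is non-decreasing on $I$. Hence $f$ is the sum of $\frac{c_0\beta}{q(1+\lambda)}(a_y-a_x)$ and a test function of the second kind in Corollary~\ref{cor:sign}. That corollary gives the bound.
\end{proof}

The function $\Gamma$ is chosen so that $\cA f$ cancels the energy up to a small error. To describe the error, put
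\[
    k(s)\defeq\frac{1+\lambda}{\lambda+\rho(s)},\qquad
    \tau(s)\defeq s-1+e^{-s},\qquad
    \Psi(s)\defeq s(\rho(s)-1)k(s).
\]
Direct calculation gives two expressions for $\Gamma$:
\begin{equation}\label{eq:Gamma}
    \Gamma(s)=\frac{1-e^{-s}}{1+\lambda}+\frac{\lambda\,\tau(s)k(s)}{(1+\lambda)^2}
    =\frac{s}{1+\lambda}-\frac{\Psi(s)}{(1+\lambda)^2}.
\end{equation}
For $\bn\in\RR^q$, write $s_x=s_x(\bn)$ and $\bar s\defeq\frac1q\sum_xs_x$. By~\eqref{eq:s}, we also have $\bar s=\frac1q\sum_x\tau(s_x)$. Let $\Delta_{y,x}\defeq\Psi(s_x(\bn-\be_y))-\Psi(s_x(\bn))$, and define $W\defeq W_1+W_2$ by
\[
    W_1(\bn)\defeq\frac{\bar s}{q}\sum_x\tau(s_x)k(s_x),
    \qquad
    W_2(\bn)\defeq\sum_{x,y}p_\bn(x)\,\frac{n_y}{d}\,(\Delta_{y,y}-\Delta_{y,x}).
\]

\begin{proposition}\label{prop:key}
There is a constant $c_1>0$ such that
\[
    \frac2\omega\Bigl(1-\frac\kappa d\Bigr)(U_K-U_G)\ge c_1\beta\gamma d\,\eta+\EE_\mu W-\EE_\pi W.
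\]
\end{proposition}
\begin{proof}
We show that, for all $\bn\in\Omega_d$,
\begin{equation}\label{eq:identity}
    \cA f(\bn)=\frac dq-\kappa-\Bigl(1-\frac\kappa d\Bigr)\ip{p_\bn}{\bn}-\omega W(\bn).
\end{equation}
The proposition then follows with $c_1=c_0/q$: subtract the mean of~\eqref{eq:identity} under $\pi$ from its mean under $\mu$, and apply~\eqref{eq:energy} and Lemmas~\ref{lem:reverse} and~\ref{lem:slack}.

The formula for $f_\ba$ makes sense for $\ba=\bn$ too, and we first compute $\cA f(\bn)$ with $f_\bn$ in place of $f_{\bn-\be_y}$. As $s_y-\bar s=\beta(n_y-d/q)$,
\[
    \beta\bigl(n_y-d\,p_\bn(y)\bigr)=s_y-\bar s+\lambda(1-e^{-s_y})=(1-e^{-s_y})\bigl(\lambda+\rho(s_y)\bigr)-\bar s.
\]
Therefore,
\begin{align*}
    \sum_{x,y}p_\bn(x)n_yf_\bn(x,y)
    &=\frac1q\sum_y\bigl(n_y-d\,p_\bn(y)\bigr)\Gamma(s_y)\\
    &=\frac1{q\beta}\sum_ys_y(1-e^{-s_y})-\frac{\bar s}{q\beta}\sum_y\Gamma(s_y)
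    =\frac dq-\ip{p_\bn}{\bn}-\omega W_1(\bn).
\end{align*}
The last step uses $\sum_ys_y(1-e^{-s_y})=\beta\sum_yn_y(1-qp_\bn(y))$, together with~\eqref{eq:s} and the first expression in~\eqref{eq:Gamma}.

Replacing $\bn$ by $\bn-\be_y$ decreases $s_y-s_x$ by $\beta$ whenever $x\ne y$. The second expression in~\eqref{eq:Gamma} thus gives
\[
    \sum_{x,y}p_\bn(x)n_y\bigl(f_{\bn-\be_y}(x,y)-f_\bn(x,y)\bigr)
    =-\frac{\beta}{q(1+\lambda)}\bigl(d-\ip{p_\bn}{\bn}\bigr)-\omega W_2(\bn).
\]
Since $\beta/(q(1+\lambda))=\kappa/d$, adding the last two displays proves~\eqref{eq:identity}.
\end{proof}

\subsection{The error term}
The next lemma shows that $W$ varies little near the centre $\bo\defeq(d/q,\dots,d/q)$ and is large far from it.

\begin{lemma}\label{lem:W}
Let $\bn\in\Omega_d$ and $t\defeq\beta r(\bn)$.
\begin{enumerate}[label=(\arabic*)]
    \item\label{W1} $W_1(\bn)\ge0$ and $W_1(\bn)\asymp\min(t^4,t^2)$.
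    \item\label{W2} $W_2(\bn)=O(\beta t+\beta^2)$.
    \item\label{W3} If $\beta\le1$, then $W(\bo)=O(\beta^2)$. If also $t\le1$, then $W_2(\bn)-W(\bo)=O(\gamma t^2)$, and
    \[
        W(\bn)-W(\bn')=O(\beta t^3+\beta\gamma t)
    \]
    for every $\bn'$ adjacent to $\bn$ with $r(\bn')\le r(\bn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $[-\log q,\infty)$ we have $0\le\tau(s)\asymp\min(s^2,|s|)$. By~\eqref{eq:s}, $t/2\le\max_x|s_x|\le t$. Hence $\bar s\asymp\min(t^2,t)$. By~\eqref{eq:rho}, $k\asymp1$ on $I$, so $W_1\asymp\bar s^2$.

\smallskip\noindent
(2) On $I$, we have $|\rho-1|\le|s|$ and $|sk'|\le|s|k/(\lambda+\rho)=O(1)$. Thus
\[
    \Psi'=(\rho-1)k+s\rho'k+(\rho-1)sk'=O(|s|).
\]
If $n_y\ge1$, then $s_x(\bn)$ and $s_x(\bn-\be_y)$ lie in $I$ and differ by at most $\beta$. Since $|s_x(\bn)|\le t$, we get $\Delta_{y,x}=O(\beta(t+\beta))$.

\smallskip\noindent
(3) Let $\bn$ range over the convex set of vectors in $\RR_{\ge0}^q$ with sum $d$ and $\beta r(\bn)\le1$. This set contains $\bo$. Put $\bz\defeq\beta(\bn-\bo)$, so that $\|\bz\|_\infty\le t$, and let
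\[
    S_x(\bz)\defeq z_x+\log\Bigl(\frac1q\sum_ye^{-z_y}\Bigr).
\]
Then $s_x(\bn)=S_x(\bz)$ and $s_x(\bn-\be_y)=S_x(\bz-\beta\be_y)$. Both arguments lie in $[-2,2]^q$, where $|S_x|\le4$. On $[-4,4]$, the functions $k$ and $\Psi$ and their first four derivatives are bounded uniformly in $\lambda$.

As a function of $\bz$, $W_1$ is the product of $\frac1q\sum_x\tau(S_x)$ and $\frac1q\sum_x\tau(S_x)k(S_x)$. Each factor vanishes at $\bz=0$ together with its gradient and has bounded second derivatives. Hence $W_1(\bo)=0$, and the gradient of $W_1$ with respect to $\bn$ is $O(\beta t^3)$.

Next, write $W_2(\bn)=\sum_y\frac{n_y}d\Phi_y(\bz)$, where $\Phi_y\defeq\frac1q\sum_xe^{-S_x}(\Delta_{y,y}-\Delta_{y,x})$. Each $\Delta_{y,x}$ is the difference between the values of $\Psi\circ S_x$ at $\bz-\beta\be_y$ and at $\bz$. So $\Phi_y$ and its first two derivatives in $\bz$ are $O(\beta)$. The Hessian of $W_2$ with respect to $\bn$ is therefore
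\[
    O(\beta^3+\beta^2/d)=O(\beta^2\gamma).
\]
Since $W_2$ is symmetric in the colours, its derivative at $\bo$ vanishes in every direction with coordinate sum zero. In such a unit direction, its derivative at $\bn$ is thus $O(\beta^2\gamma\,r(\bn))=O(\beta\gamma t)$. Integrating along the segments from $\bo$ to $\bn$ and from $\bn$ to $\bn'$ gives the two estimates for $t\le1$. Finally, $\Psi(s)=O(s^2)$ on $[-1,1]$, so $W(\bo)=W_2(\bo)=O(\beta^2)$.
\end{proof}

\section{Regular graphs of large degree}\label{sec:large}
We now show that the first term in Proposition~\ref{prop:key} outweighs the error. Throughout this section, $d$ is sufficiently large in terms of $q$, and $o(\cdot)$ refers to $d\to\infty$, uniformly in $\beta$ and $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quantity $U_G$ is a weighted average of its values on the components of $G$. It is therefore enough to prove $U_G<U_K$ for connected $G\ne K_{d+1}$. Suppose to the contrary that $U_G\ge U_K$. Proposition~\ref{prop:key} then gives
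\begin{equation}\label{eq:contra}
    \EE_\pi W-\EE_\mu W\ge c_1\beta\gamma d\,\eta\ge0.
\end{equation}

We call the temperature \emph{high} if $\beta\le(\log d)^{-7}$ and \emph{low} otherwise. Set
\[
    (L,w_0)\defeq
    \begin{cases}
        \bigl(\beta^{-1}\gamma^{1/2}\log d,\ W(\bo)\bigr)&\text{at high temperature},\\
        \bigl((\log d)^7,\ 0\bigr)&\text{at low temperature},
    \end{cases}
\]
and let $t_0\defeq\beta L$. At high temperature, $\gamma\le2(\log d)^{-7}$ and $\beta\le t_0=o(1)$. At low temperature, $t_0>1$. In both cases, $L\ge\log d$ and $\beta L^2\ge(\log d)^2$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:xi}
    \xi\defeq\pi(r>L)=O\bigl(d^qe^{-\beta L^2/8}\bigr),
\end{equation}
which tends to zero faster than any power of $d$.

\begin{claim}\label{clm:shape}
There are constants $C_1,C_2\ge1$ such that $T\defeq C_1\min(t_0^4,t_0^2)$ and $R\defeq C_2L+2$ satisfy $T\ge\beta^2$ and the following for all $\bn\in\Omega_d$:
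\begin{enumerate}[label=(\roman*)]
    \item $|W(\bn)-w_0|\le T$ if $r(\bn)\le L$;
    \item $-T\le W(\bn)-w_0\le O(\beta^2d^2)$;
    \item $W(\bn)-w_0\ge5T$ if $r(\bn)\ge R-2$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of the claim]
Let $t=\beta r(\bn)$. We check that, for some constant $c>0$,
\begin{equation}\label{eq:shape}
\begin{aligned}
    W(\bn)-w_0&=O\bigl(\min(t_0^4,t_0^2)\bigr)&&\text{if } t\le t_0,\\
    W(\bn)-w_0&\ge c\min(t^4,t^2)&&\text{if } t\ge t_0.
\end{aligned}
\end{equation}

At high temperature, $\gamma=o(t_0^2)$. For $t\le1$, Lemma~\ref{lem:W} gives $W-w_0=W_1+O(\gamma t^2)$ with $W_1\asymp t^4$, which implies both statements in this range. For $t>1$, it gives $W_1\asymp t^2$ and $W_2-w_0=O(\beta t)=o(t^2)$.

At low temperature, $\beta=t_0/L=o(t_0)$. Hence $W_2=o(\max(t,t_0)^2)$ by Lemma~\ref{lem:W}\ref{W2}, and~\eqref{eq:shape} follows from Lemma~\ref{lem:W}\ref{W1}.

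Now~\eqref{eq:shape} gives (i) and the lower bound in (ii) for a suitable $C_1$, and it gives (iii) once $cC_2^2\ge5C_1$. The upper bound in (ii) follows from Lemma~\ref{lem:W} and $t\le\beta d$. Finally, $t_0^4\ge\gamma^2\ge\beta^2$ at high temperature and $t_0^2\ge\beta^2$ at low temperature.
\end{proof}

\begin{claim}\label{clm:tail}
We have $\eta>0$ and $d^{q+2}\xi=o(\eta)$.
\end{claim}
\begin{proof}[Proof of the claim]
By~\eqref{eq:contra}, \eqref{eq:xi} and Claim~\ref{clm:shape},
\[
    5T\mu(r>R)-T\mu(r\le R)\le\EE_\mu W-w_0\le\EE_\pi W-w_0\le T+O(\beta^2d^2\xi)\le2T.
\]
Hence $\mu(r\le R)\ge1/2$, and Lemma~\ref{lem:eta} yields
\[
    \eta\ge\frac{(1-\theta)e^{-\beta(2R+5)}}{8q^2d}>0.
\]
If $\xi=0$, we are done. Otherwise $L<d$, so $\beta\ge d^{-2}$ and $1-\theta\ge d^{-2}/2$. As $R=O(L)$ and $L\ge\log d$, we also have $2R+5\le L^2/16$. By~\eqref{eq:xi},
\[
    \xi/\eta=O\bigl(d^{q+3}e^{-\beta L^2/16}\bigr)=O\bigl(d^{q+3}e^{-(\log d)^2/16}\bigr)=o(d^{-q-2}).\qedhere
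\]
\end{proof}

We may now truncate $W$. Let $\widetilde W\defeq\min(W,w_0+T)$. By Claim~\ref{clm:shape}, this function takes values in $[w_0-T,w_0+T]$. It agrees with $W$ when $r\le L$ and equals its maximum $w_0+T$ when $r\ge R-2$.

\begin{claim}\label{clm:trunc}
We have $\EE_\pi\widetilde W-\EE_\mu\widetilde W\le o(\beta\gamma d\,\eta)$.
\end{claim}
\begin{proof}[Proof of the claim]
First suppose that the temperature is high. The spreads of adjacent profiles differ by at most $2$. So if $\widetilde W$ takes different values at two adjacent profiles, then both have spread at most $R$. Since $\beta R=O(t_0)=o(1)$, Lemma~\ref{lem:W}\ref{W3} shows that $\widetilde W$ is $\Lambda$-Lipschitz with
\[
    \Lambda=O(\beta t_0^3+\beta\gamma t_0)=O\bigl(\beta\gamma\cdot\gamma^{1/2}(\log d)^3\bigr)=o(\beta\gamma).
\]
The claim follows from Lemma~\ref{lem:lip}.

Now suppose that the temperature is low. The function $g\defeq\EE_\pi\widetilde W-\widetilde W$ satisfies $|g|\le2T$ and $\EE_\pi g=0$, and $g\le0$ when $r>R$. By Lemma~\ref{lem:window},
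\begin{align*}
    \EE_\mu g\le\sum_{r(\bn)\le R}\mu(\bn)g(\bn)
    &\le\ell_0\sum_{r(\bn)\le R}\pi(\bn)g(\bn)+4q^2(2R+1)^{2q}\,T\eta\\
    &\le2(d+1)^q\,T\xi+4q^2(2R+1)^{2q}\,T\eta.
\end{align*}
Here $T=O(\beta^2L^2)$ and $R=O(L)$ with $L=(\log d)^7$. By Claim~\ref{clm:tail}, the right-hand side is $O\bigl(\beta^2(\log d)^{14q+14}\eta\bigr)$. This is $o(\beta\gamma d\,\eta)$ because $\beta\le\gamma$.
\end{proof}

Finally, $\EE_\mu W\ge\EE_\mu\widetilde W$, while Claim~\ref{clm:shape} gives $\EE_\pi W\le\EE_\pi\widetilde W+O(\beta^2d^2\xi)$. By Claims~\ref{clm:tail} and~\ref{clm:trunc},
\[
    \EE_\pi W-\EE_\mu W\le o(\beta\gamma d\,\eta).
\]
As $\eta>0$, this contradicts~\eqref{eq:contra}.
\end{proof}

\section{The ferromagnetic model}\label{sec:ferro}
At very low temperature, a ferromagnetic colouring is monochromatic apart from a few defects. Defects on one or two vertices contribute equally in all $d$-regular graphs. A defect on three vertices is cheaper in $K_{d+1}$ than in $K_{d,d}$, because it spans a triangle. This is the source of the counterexample.

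\begin{proof}[Proof of Theorem~\ref{thm:ferro}]
Let $\zeta\defeq e^{\beta}$, which tends to $0$ as $\beta\to-\infty$. In this proof, implicit constants may depend on $d$ and $q$. Let $G\in\{K_{d+1},K_{d,d}\}$ have $n$ vertices, let $b(\sigma)$ count the bichromatic edges, and put $P_G(\zeta)\defeq\frac1q\sum_\sigma\zeta^{b(\sigma)}$. Then
\begin{equation}\label{eq:ferro}
    U^q_G(\beta)=\frac d2-\zeta\,\frac{\partial}{\partial\zeta}\,\frac{\log P_G(\zeta)}{n}.
\end{equation}

Let $E_G(\zeta)$ be the contribution to $P_G$ of the colourings whose colour classes all have size at most $n-3$. Every other colouring has a unique majority colour and at most two further vertices, so
\begin{align*}
    P_G(\zeta)=1&+n(q-1)\zeta^d+\frac{nd}2(q-1)\bigl(\zeta^{2d-2}+(q-2)\zeta^{2d-1}\bigr)\\
    &+\frac{n(n-d-1)}2(q-1)^2\zeta^{2d}+E_G(\zeta).
\end{align*}

In $K_{d+1}$, each colouring counted by $E_G$ has a union of colour classes of size between $2$ and $n-2$, so $b(\sigma)\ge2d-2$. As $d\ge5$, the colourings with two classes of sizes $3$ and $d-2$ are counted, and they have $b(\sigma)=3d-6$. Thus $E_{K_{d+1}}(\zeta)=\alpha\zeta^j+O(\zeta^{j+1})$ for some $\alpha>0$ and $2d-2\le j\le3d-6$.

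In $K_{d,d}$, each colouring counted by $E_G$ has a union of colour classes of size between $3$ and $2d-3$. Taking the complement if necessary, we may assume that this size is $s\in[3,d]$. Then $b(\sigma)\ge ds-s^2/2\ge3d-9/2$, so $E_{K_{d,d}}(\zeta)=O(\zeta^{3d-4})$.

Expanding the logarithm, we obtain in both cases
\begin{align*}
    \frac{\log P_G(\zeta)}n=(q-1)\zeta^d&+\frac d2(q-1)\bigl(\zeta^{2d-2}+(q-2)\zeta^{2d-1}\bigr)\\
    &-\frac{d+1}2(q-1)^2\zeta^{2d}+\frac{E_G(\zeta)}n+O(\zeta^{3d-2}).
\end{align*}
Only the last two terms depend on $G$. Hence
\[
    \frac{\log P_{K_{d+1}}(\zeta)}{d+1}-\frac{\log P_{K_{d,d}}(\zeta)}{2d}=\frac{\alpha}{d+1}\,\zeta^j+O(\zeta^{j+1}).
\]
This function is analytic at $0$, so its derivative is positive for all small $\zeta>0$. The theorem follows from~\eqref{eq:ferro}.
\end{proof}

\section{Concluding remarks}
We have made no attempt to optimise $d_0(q)$. The factor $(2R+1)^{2q}$ in Lemma~\ref{lem:window} already makes our threshold at least exponential in $q$, so the argument says nothing when $d$ and $q$ are comparable.

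The proof of Theorem~\ref{thm:ising} needs no threshold because it uses an exact test function. By Lemma~\ref{lem:reverse}, a positive answer to the following question would prove Conjecture~\ref{conj:anti} in full.

\begin{question}
For all $d,q\ge2$ and $\beta>0$, is there a test function $f$ such that $\cA f(\bn)=2U_K-\ip{p_\bn}{\bn}$ for all $\bn\in\Omega_d$ and
\[
    \sum_{x<y}J_{\ba,\bb}(x,y)\bigl(f_\ba(x,y)-f_\bb(x,y)\bigr)\ge0
    \qquad\text{for all }\ba,\bb\in\Omega_{d-1}?
\]
\end{question}

In the ferromagnetic regime, Theorem~\ref{thm:ferro} rules out the clique at low temperature but does not identify a maximiser.

\begin{question}
For which $\beta<0$ does $K_{d+1}$ maximise $U^q_G(\beta)$ amongst $d$-regular graphs, and what is the supremum for the remaining values of $\beta$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BSVV}
I.~Bez\'akov\'a, D.~\v{S}tefankovi\v{c}, V.~V.~Vazirani and E.~Vigoda.
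Accelerating simulated annealing for the permanent and combinatorial counting problems.
\emph{SIAM J. Comput.} 37 (2008), 1429--1454.

\bibitem{BN}
G.~Bresler and D.~Nagaraj.
Stein's method for stationary distributions of Markov chains and application to Ising models.
\emph{Ann. Appl. Probab.} 29 (2019), 3230--3265.

\bibitem{BD}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
\emph{Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997), 223--231.

\bibitem{CR}
J.~Cutler and A.~J.~Radcliffe.
The maximum number of complete subgraphs in a graph with given maximum degree.
\emph{J. Combin. Theory Ser. B} 104 (2014), 60--71.

\bibitem{Davies}
E.~Davies.
Counting proper colourings in 4-regular graphs via the Potts model.
\emph{Electron. J. Combin.} 25(4) (2018). arXiv:1801.07547.

\bibitem{DJPRMatch}
E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts.
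Independent sets, matchings, and occupancy fractions.
\emph{J. Lond. Math. Soc.} 96 (2017), 47--66.

\bibitem{DJPRPotts}
E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts.
Extremes of the internal energy of the Potts model on cubic graphs.
\emph{Random Structures Algorithms} 53 (2018), 59--75. Conjectures are numbered as in arXiv:1610.08496.

\bibitem{DL}
E.~Davies and O.~LeBlanc.
On the occupancy fraction of the antiferromagnetic Ising model.
arXiv:2412.18070.

\bibitem{Kahn}
J.~Kahn.
An entropy approach to the hard-core model on bipartite graphs.
\emph{Combin. Probab. Comput.} 10 (2001), 219--237.

\bibitem{LS}
J.~Lee and J.~Seo.
Antiferromagnetic models are clique-minimizing.
arXiv:2608.17920.

\bibitem{RR}
G.~Reinert and N.~Ross.
Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs.
\emph{Ann. Appl. Probab.} 29 (2019), 3201--3229.

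\bibitem{SSSZ}
A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao.
A reverse Sidorenko inequality.
\emph{Invent. Math.} 221 (2020), 665--711.

\bibitem{Stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
IMS Lecture Notes--Monograph Series 7, 1986.

\bibitem{Zhao10}
Y.~Zhao.
The number of independent sets in a regular graph.
\emph{Combin. Probab. Comput.} 19 (2010), 315--320.

\bibitem{Zhao17}
Y.~Zhao.
Extremal regular graphs: independent sets and graph homomorphisms.
\emph{Amer. Math. Monthly} 124 (2017), 827--843.

\end{thebibliography}

\end{document}
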